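\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\newtheorem*{known}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\setm}{\setminus}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\htt}{\operatorname{ht}}
\newcommand{\tl}{\operatorname{tl}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\Lin}{\mathcal L}
\newcommand{\CP}{\mathcal C^P}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\concat}{{}^{\frown}}
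\newcommand{\almd}[2]{\hat{\mathbb A}(#1,#2)}
\newcommand{\indn}[2]{\hat{\mathbb I}(#1,#2)}

\title[Cardinal sequences of LLSP spaces under GCH]
{Cardinal sequences of Lindel\"of scattered P-spaces under GCH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming GCH, we characterize the cardinal sequences of length $<\om_3$ of
locally Lindel\"of scattered Hausdorff P-spaces. For length $\om_2$,
Mart\'{\i}nez and Soukup had found a necessary condition and a different
sufficient one; we also refine both of these in ZFC. The characterization
involves an ordinal invariant, which we compute in $L$ and after the L\'evy
collapse of a weakly compact cardinal. GCH decides the sequences of length
$\le\om^2$ but, granted a Mahlo cardinal, not those of length $\om^2+1$.
We also answer a question of Mart\'{\i}nez and Soukup on sequences of length
$\om+1$.
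\end{abstract}

\maketitle

\section{Introduction}

For a scattered space $X$, let $I_\al(X)$ be its $\al$th Cantor--Bendixson
level. The sizes of the infinite levels, listed in order, form the
\emph{cardinal sequence} of $X$. A \emph{P-space} is a space whose
$G_\de$-sets are open, and \emph{LLSP} abbreviates ``locally Lindel\"of,
scattered, Hausdorff P-space''. We write $\CP(\de)$ for the class of cardinal
sequences of length $\de$ of LLSP spaces, and $\seq{\ka}_\al$ for the sequence
of length $\al$ with constant value $\ka$.

For locally compact scattered (LCS) spaces, Juh\'asz and Weiss \cite{JW}
determined the cardinal sequences of length $\om_1$, and Juh\'asz, Soukup and
Weiss \cite{JSW} determined those of length $<\om_2$ under GCH. The study of
LLSP spaces was begun by Mart\'{\i}nez and Soukup, who proved in \cite{MS22}
that $\seq{\om_1}_\de\in\CP(\de)$ for $\de<\om_3$. In \cite[Theorem 4.4]{MS24}
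they gave a sufficient condition and a necessary condition for membership in
$\CP(\om_2)$. These conditions differ even under GCH.

Our main result, Theorem \ref{tm:main}, characterizes $\CP(\de)$ under GCH for
every $\de<\om_3$. The question is at which ordinals $\be$ the size of the
levels can rise from $\ka$ to $\ka^+$. For $\ka=\om_1$ there is no restriction.
For $\ka>\om_1$ it can happen exactly in the following cases:
\begin{itemize}
\item $\be$ is a successor and $\cf\ka=\om_1$;
\item $\cf\be=\cf\ka>\om$;
\item $\cf\be=\om<\cf\ka$, and the least power of $\om$ in the Cantor normal
form of $\be$ is at least $h(\cf\ka)$.
\end{itemize}
Here $h(\theta)$ is the least height of a \emph{$\theta$-tower}, that is, of an
LLSP space which is a strictly increasing union of $\theta$ open Lindel\"of
sets. The third case has no counterpart for LCS spaces.

In Section \ref{sc:towers} we build LLSP spaces from towers. In Section
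\ref{sc:basic} we prove lower bounds for $h$ in ZFC and show that they are
attained in $L$. For instance, $h(\om_2)=\om$ in ZFC, and
$h(\aleph_{\xi+1})=\om^\xi$ in $L$ for countable $\xi$. The lower bounds give
new ZFC restrictions on cardinal sequences (Theorem \ref{tm:restr}). Section
\ref{sc:main} contains the characterization, and a ZFC extension of the
sufficient condition of \cite{MS24} (Theorem \ref{tm:zfc}).

In \cite[Theorem 5.1]{MS24} a space with cardinal sequence
$\seq{\om_2}_\om\concat\seq{\om_3}$ is forced over a model of
$2^{\om_1}=\om_2$, and \cite[Problem 3.4]{MS24} asks whether ZFC proves
$\seq{2^{\om_1}}_\om\concat\seq{(2^{\om_1})^+}\in\CP(\om+1)$. By Corollary
\ref{cr:problem}, this statement is equivalent to $2^{\om_1}<2^{\om_2}$. So the
answer is negative, while the forcing can be dispensed with.

Finally, Section \ref{sc:forcing} shows that $h$ cannot be replaced by cardinal
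arithmetic. The sequence $\seq{\om_3}_{\om^2}\concat\seq{\om_4}$ belongs to
$\CP(\om^2+1)$ in $L$, and the failure of this together with GCH is
equiconsistent with a Mahlo cardinal. We do not settle the problem, raised in
\cite{MS24}, of describing $\CP(3)$ with no assumption on cardinal arithmetic.

\section{LLSP spaces from towers}\label{sc:towers}

We write $\rho(x)=\rho(x,X)=\al$ if $x\in I_\al(X)$, and call $\al$ the
\emph{rank} of $x$. Put $X^{(\al)}=X\setm I_{<\al}(X)$ and
$\htt(X)=\min\{\al:X^{(\al)}=\emptyset\}$. Powers $\om^e$ of $\om$ are always
ordinal powers. For $\be>0$, let $\tl(\be)$ be the least power of $\om$ in the
Cantor normal form of $\be$. Successor ordinals have $\tl(\be)=\cf\be=1$. The
letter $\theta$ denotes a regular uncountable cardinal.

Let $X$ be an LLSP space. Its Lindel\"of subspaces are closed, and so are
countable unions of closed sets. Hence the family $\Lin(X)$ of open Lindel\"of
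subsets is closed under differences and under countable unions and
intersections. A \emph{cone with vertex $x$} is a set $U\in\Lin(X)$ with
$U\cap X^{(\rho(x))}=\{x\}$. The cones at $x$ form a neighborhood base, since
$X$ is 0-dimensional \cite[Proposition 1.1]{MS22}. Open subspaces, closed
subspaces and topological sums of LLSP spaces are LLSP. So is the union of a
chain of LLSP spaces, each open in the later ones.

If $r$ is an ordinal-valued function on a space and each point $x$ has a
neighborhood in which $r(y)<r(x)$ for $y\ne x$, then the space is scattered and
$\rho\le r$. Thus ranks do not increase in subspaces, and the rank of a point in
a product of two spaces is at most the natural sum of the ranks of its
coordinates. Ranks do not change in open subspaces. The product of two
Lindel\"of P-spaces is Lindel\"of, by the usual tube argument.

\begin{lemma}\label{lm:basic}
Let $X$ be an LLSP space.
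\begin{enumerate}[(1)]
\item Each member of $\Lin(X)$ is a disjoint union of countably many cones. If
$X$ is covered by $\om_1$ members of $\Lin(X)$, then it is a topological sum of
cones.
\item $|\Lin(X)|\le(|X|+2)^{\aleph_0}$, and $|\overline A|\le 2^{|A|}$ for
$A\subset X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $B\in\Lin(X)$ as a union of cones $U_n$, $n<\om$. Each
$U_n\setm\bigcup_{m<n}U_m$ is a cone or has smaller height than $B$, so the
first statement follows by induction on the height. For the second, given a
cover $\{B_i:i<\om_1\}$, apply the first to the sets
$B_i\setm\bigcup_{j<i}B_j$.

(2) Fix a cone $U(x)$ at each $x$. If $V\ni x$ is open, then $U(x)\setm V$ is
covered by countably many $U(y)$ with $\rho(y)<\rho(x)$. So the sets
$U(x)\setm\bigcup_{y\in I}U(y)$, with $I$ countable, form a base, and each
member of $\Lin(X)$ is a countable union of them. For the second inequality
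assume $X=\overline A$. Then $U(x)=\overline{U(x)\cap A}$, so $U(x)\cap A$
determines $x$.
\end{proof}

\begin{lemma}\label{lm:add}
Let $Z$ be an LLSP space, and let $A_s$, $s\in S$, be clopen subsets with
pairwise Lindel\"of intersections. Topologize the disjoint union $Z\cup S$ so
that $Z$ is an open subspace and the sets $\{s\}\cup(A_s\setm B)$,
$B\in\Lin(Z)$, form a base at $s$. Then $Z\cup S$ is LLSP, each $\{s\}\cup A_s$
is Lindel\"of, and
\[
\rho(s)=\min\{\htt(A_s\setm B):B\in\Lin(Z)\}.
\]
\end{lemma}

\begin{proof}
We get a P-space because $\Lin(Z)$ is closed under countable unions. To separate
$s$ from $t\in S$, remove $A_s\cap A_t$; to separate it from $z\in Z$, remove a
cone at $z$. The complement in $\{s\}\cup A_s$ of a basic neighborhood of $s$ is
the Lindel\"of set $A_s\cap B$. Finally, $\rho(s)$ is the least height of a
punctured open neighborhood of $s$.
\end{proof}

When the family consists of $Z$ alone, we denote the resulting space by $Z^*$.
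It is Lindel\"of, and $\htt(Z^*)\le\htt(Z)+1$. The next lemma is a topological
version of the Milner--Rado paradox \cite{MR}.

\begin{lemma}\label{lm:K}
For each ordinal $\ga$ there are Lindel\"of LLSP spaces $K_\ga$ and $M_\ga$ of
size at most $|\ga|+\om_1$ such that $\htt(K_\ga)=\ga+1$, $\htt(M_\ga)\le\om$,
and $K_\ga$ is a continuous image of $M_\ga$.
\end{lemma}

\begin{proof}
Let $K_\ga=Z^*$, where $Z$ is the sum of $\om_1$ copies of each $K_\zeta$,
$\zeta<\ga$. A Lindel\"of subset of $Z$ meets only countably many summands, so
the new point $v$ has rank $\ga$. Put $K_\ga^0=\{v\}$, and let $K^{n+1}_\ga$
consist of $v$ and the copies of $K^n_\zeta$ in all the summands. By induction
on $\ga$, the sets $K_\ga^n$ are closed, they cover $K_\ga$, and
$\htt(K_\ga^n)\le n+1$. Let $M_\ga$ be their topological sum.
\end{proof}

\begin{definition}
A \emph{$\theta$-tower} is an LLSP space $Y$ together with a strictly increasing
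sequence $\seq{Y_i:i<\theta}$ in $\Lin(Y)$ whose union is $Y$. A subset of $Y$
is \emph{bounded} if it lies in some $Y_i$. Let $h(\theta)$ be the least height
of a $\theta$-tower. An ordinal $\be>0$ is \emph{$\theta$-admissible} if
\[
\cf\be=\theta,\qquad\text{or}\qquad \cf\be\le\om\ \text{ and }\
h(\theta)\le\tl(\be).
\]
\end{definition}

The recursion $Y_i=(\bigcup_{j<i}Y_j)^*$ shows that $h(\theta)$ exists and
$h(\theta)\le\theta$. In a $\theta$-tower, Lindel\"of sets are bounded, and a
closed unbounded subspace is again a $\theta$-tower. We will find towers by the
familiar construction of a free sequence, due to Arhangel'ski\u{\i}.

\begin{lemma}\label{lm:free}
Let $X$ be an LLSP space and $A\subset X$. Assume that
\begin{enumerate}[(a)]
\item every subset of $A$ of size $<\theta$ lies in a member of $\Lin(X)$,
\item $A$ is not covered by fewer than $\theta$ members of $\Lin(X)$.
\end{enumerate}
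Then $X$ contains a $\theta$-tower $F=\bigcup_{i<\theta}F_i$ in which each $F_i$
is the closure in $X$ of fewer than $\theta$ points of $A$. In particular, this
applies to every unbounded subset of a $\theta$-tower, and so there is a
$\theta$-tower of height $h(\theta)$ and size at most $2^{<\theta}$.
\end{lemma}

\begin{proof}
For $i<\theta$ choose $V_i\in\Lin(X)$ containing $\{y_j:j<i\}$, and then
$y_i\in A\setm\bigcup_{j\le i}V_j$. The set $F_i=\overline{\{y_j:j<i\}}$ is
closed in $V_i$, hence Lindel\"of. As $V_i$ is clopen and contains $y_j$ exactly
when $j<i$, we have $F\cap V_i=F_i$. Also $y_i\in F_{i+1}\setm F_i$. The bound
on the size follows from Lemma \ref{lm:basic}(2).
\end{proof}

\begin{theorem}\label{tm:build}
Assume that $\ka$ is infinite, $\ka^{<\theta}=\ka\le\la\le\ka^\theta$,
$\be\le\ga<\ka^+$, and $\be$ is $\theta$-admissible. Then the sequence with
value $\ka$ below $\be$ and value $\la$ on $[\be,\ga]$ belongs to
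$\CP(\ga+1)$.
\end{theorem}

\begin{proof}
Note that $\theta\le 2^{<\theta}\le\ka$.

\begin{claim}\label{cl:tower}
There is a $\theta$-tower $Y$ such that $|Y|\le\ka$ and
$\htt(Y)=\htt(Y\setm Y_i)=\be$ for all $i<\theta$.
\end{claim}

\begin{proof}
If $\cf\be=\theta$, take an increasing cofinal sequence $\seq{\be_i:i<\theta}$
in $\be$, and put $Y_i=(K_{\be_i}\oplus\bigcup_{j<i}Y_j)^*$. By induction
$\htt(Y_i)<\be$, and $Y\setm Y_i$ contains $K_{\be_j}$ for $j>i$.

If $\cf\be\le\om$, then some countable sum $E$ of spaces $K_\zeta$ has height
$\be$. Take a $\theta$-tower $T$ with $|T|\le\ka$ and $\htt(T)\le\tl(\be)$, and
put $Y_i=T_i\times E$. The natural sum of an ordinal below $\tl(\be)$ and an
ordinal below $\be$ is below $\be$, so $\htt(Y)\le\be$. Each $Y\setm Y_i$
contains a copy of $E$.
\end{proof}

Next we copy $Y$ along the branches of a tree, as in the classical construction
of almost disjoint families by Sierpi\'nski and Tarski.

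\begin{claim}\label{cl:tree}
There is an LLSP space $X$ of height $\be+1$ with $|I_{<\be}(X)|\le\ka$ and
$|I_\be(X)|=\la$.
\end{claim}

\begin{proof}
For $y\in Y$ let $\iota(y)=\min\{i:y\in Y_i\}$. For $b\in{}^\theta\ka$ put
\[
e_b(y)=\seq{b\restriction\iota(y),\,y},\qquad A_b=e_b[Y].
\]
The set $Z=\bigcup_bA_b$ has size at most $\ka^{<\theta}=\ka$. Declare a subset
of $Z$ open if its preimage under every $e_b$ is open. If $b$ and $c$ first
differ at $i$, then $e_b(y)=e_c(y')$ iff $y=y'\in Y_i$. Hence
$e_c^{-1}[e_b[O]]=O\cap Y_i$ for all $O\subset Y$. It follows that $A_b$ is
clopen, that $e_b$ is a homeomorphism onto $A_b$, and that
$A_b\cap A_c=e_b[Y_i]$ is Lindel\"of. Being covered by clopen copies of $Y$, the
space $Z$ is LLSP of height $\be$.

Apply Lemma \ref{lm:add} to $\la$ of the sets $A_b$. Every Lindel\"of subset of
$A_b$ lies in some $e_b[Y_i]$, so the new points have rank $\be$.
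\end{proof}

\begin{claim}\label{cl:stretch}
There is an LLSP space $X'$ of height $\ga+1$ with $|I_{<\be}(X')|\le\ka$ and
$|X'|=|I_\ga(X')|=\la$.
\end{claim}

\begin{proof}
Assume first that $\be$ is a limit ordinal. Write $\ga=\be+\varepsilon$,
$K=K_\varepsilon$ and $M=M_\varepsilon$, and fix a continuous surjection
$g:M\to K$. Take $X$ from Claim \ref{cl:tree}, let $Z=I_{<\be}(X)$, and put
\[
X'=(Z\times M)\cup(I_\be(X)\times K).
\]
A base of $X'$ consists of the open subsets of $Z\times M$ and the sets
\[
[U,V]=(\{x\}\times V)\cup\bigl((U\setm\{x\})\times g^{-1}[V]\bigr),
\]
where $U$ is a cone with vertex $x\in I_\be(X)$ and $V\subset K$ is clopen. For
fixed $x$ these sets are closed under countable intersections, so $X'$ is a
P-space. Points with different first coordinates are separated using disjoint
cones of $X$, and the other pairs using disjoint clopen subsets of $M$ or $K$.
The set $[U,V]$ is Lindel\"of, since it is the continuous image of
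$U\times g^{-1}[V]$ under the map which sends $\seq{x,m}$ to $\seq{x,g(m)}$ and
fixes all other points.

Ranks in $M$ are finite, so ranks in $Z\times M$ are below $\be$. If
$V\neq\emptyset$, then $[U,V]\cap(Z\times M)$ contains a copy of $U\setm\{x\}$,
which has height $\be$. Therefore $(X')^{(\be)}=I_\be(X)\times K$. This is a sum
of $\la$ copies of $K$, so $X'$ is as required.

If $\be$ is a successor, then $h(\theta)=1$, so all nonzero ordinals of
cofinality $\le\om$ are $\theta$-admissible. If $\ga$ is a successor, use Claim
\ref{cl:tree} with $\ga$ in place of $\be$. Otherwise use the limit case with
$\be+\om$ in place of $\be$.
\end{proof}

Apply Claim \ref{cl:stretch} to every ordinal in $[\be,\ga]$. The sum of the
resulting spaces and of $\ka$ copies of $K_\ga$ has the required cardinal
sequence.
\end{proof}

\section{Basic properties of towers and of cardinal sequences}\label{sc:basic}

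\subsection*{The height of towers}

Let $\eta_0<\eta_1<\cdots$ enumerate the powers of $\om$ that have cofinality
$\le\om$. Thus $\eta_\xi=\om^\xi$ for $\xi<\om_1$, and
$\eta_{\om_1}=\om_1\cdot\om$. In general
$\xi\le\eta_\xi\le\om^{\xi+1}<\aleph_{\xi+1}$.

Jensen's principle $\square_\la$ provides clubs $C_\al\subset\al$, for limit
$\al<\la^+$, such that $C_\be=C_\al\cap\be$ whenever $\be<\al$ is a limit point
of $C_\al$. Their order types are at most $\la$, and less than $\la$ if $\la$ is
singular. By \cite{Je}, $\square_\la$ holds in $L$ for every uncountable
cardinal $\la$, and if $\square_\la$ fails then $\la^+$ is Mahlo in $L$.

\begin{theorem}\label{tm:h}
\begin{enumerate}[(1)]
\item $h(\theta)$ is a power of $\om$, and $\cf h(\theta)\le\om$ unless
$h(\theta)=\theta$.
\item $h$ is strictly increasing, and $h(\aleph_{\xi+1})\ge\eta_\xi$ for all
$\xi$.
\item $h(\om_1)=1$ and $h(\om_2)=\om$.
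\item If $2\le\xi<\om_3$ and $\square_\la$ holds for all cardinals $\la$ with
$\om_2\le\la\le\aleph_\xi$, then $h(\aleph_{\xi+1})=\eta_\xi$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{tm:h}(1) and (2)]
Let $Y$ be a $\theta$-tower of height $\de=h(\theta)$. Suppose that
$\de=\al+\ga$ with $\al,\ga<\de$. The closed set $Y^{(\al)}$ has height $\ga$,
so it lies in some $Y_i$. Then $Y\setm Y_i$ is a $\theta$-tower of height
$\le\al$, which is impossible. So $\de$ is a power of $\om$. If $\cf\de>\om$,
then $\htt(Y_i)<\de$ for all $i$, because $Y_i$ is a countable union of cones.
These heights are nondecreasing with supremum $\de$, so $\cf\de=\theta$ and
$\de=\theta$. This proves (1).

Let $\theta'<\theta$ be regular and uncountable. The set $Y_{\theta'}$ is
uncountable and Lindel\"of, hence not discrete. So $\de>1$, and $\de$ is a limit
ordinal. The $\theta'$-tower $Y'=\bigcup_{i<\theta'}Y_i$ lies in $Y_{\theta'}$,
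so countably many cones of $Y$ cover it. One of them, $U$, meets $Y'$ in a
closed unbounded subset of $Y'$. Thus $h(\theta')\le\htt(U)<\de$.

By induction, $h(\aleph_{\xi+1})$ is now a power of $\om$ exceeding every
$\eta_\zeta$ with $\zeta<\xi$. It has cofinality $\le\om$ or equals
$\aleph_{\xi+1}$, and in both cases it is at least $\eta_\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:h}(3) and (4)]
The discrete space of size $\om_1$ shows that $h(\om_1)=1$. Fix $\xi$ with
$1\le\xi<\om_3$ and assume the squares listed in (4). For $\xi=1$ this is no
assumption.

For $\ell\le\aleph_{\xi+1}$ consider the following game $G(\de,\ell)$. The
players build a sequence $\seq{X_i:i<\ell}$ of Lindel\"of LLSP spaces of height
$\le\de$ and size $\le\aleph_\xi$, each an open subspace of the later ones.
Player I chooses $X_0$ and all $X_{i+1}$. Player II moves at limit stages, and
she wins if she can always move. Formally, a play is a commuting system of open
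embeddings between spaces in $H(\aleph_{\xi+1})$. We write the embeddings as
inclusions and rename points freely.

\begin{claim}\label{cl:closed}
If $\cf\de=\om$, then II can move at every limit stage of cofinality
$\le\om_1$, however the game was played before.
\end{claim}

\begin{proof}
Let $Z$ be the union of the earlier moves. By Lemma \ref{lm:basic}(1) it is a
sum of cones. Grouping them by height, write $Z=\bigoplus_{n<\om}Z_n$ with
$\htt(Z_n)<\de$. Then $\bigoplus_{n<\om}Z_n^*$ is a legal move.
\end{proof}

\begin{claim}\label{cl:game}
If $1\le\zeta\le\xi$, $\cf\de=\om$ and $\tl(\de)\ge\eta_\zeta$, then II has a
winning strategy in $G(\de,\aleph_{\zeta+1})$.
\end{claim}

\begin{proof}
We use induction on $\zeta$. Claim \ref{cl:closed} settles $\zeta=1$. Let
$\zeta\ge2$ and $\la=\aleph_\zeta$. We first find a winning strategy $\sigma$
for a shorter game.

\medskip\noindent\textbf{Case 1.} $\zeta=\zeta'+1$. We define $\sigma$ for
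$G(\de,\la+1)$.

Since $\eta_{\zeta'}<\tl(\de)$, there are ordinals $\de_n<\de$ of the form
$\ga_n+\eta_{\zeta'}$ with $\sup_n\de_n=\de$. By induction II has winning
strategies $\sigma_n$ in $G(\de_n,\la)$. She runs auxiliary plays
$\seq{X_i^n:i<\la}$ according to the $\sigma_n$, keeping
$X_i=\bigoplus_nX^n_i$.

By Lemma \ref{lm:basic}(1), she can split $X_0$ into clopen sets $X_0^n$ of
height $\le\de_n$. In the same way she splits the clopen Lindel\"of set
$X_{i+1}\setm X_i$ into sets $B^n$, and regards $X_i^n\oplus B^n$ as the next
move of I in the $n$th play. At a limit stage below $\la$ she plays the sum of
the answers of the $\sigma_n$. At stage $\la$ she plays
$\bigoplus_n(\bigcup_{i<\la}X^n_i)^*$. All these spaces are Lindel\"of and have
height $\le\de$.

\medskip\noindent\textbf{Case 2.} $\zeta$ is a limit. We define $\sigma$ for
$G(\de,\la)$.

Here $\la$ is singular and $\cf\la\le\om_2$. By induction II wins $G(\de,\ell)$
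for every $\ell<\la$. Fix a continuous increasing cofinal sequence
$\seq{\ell_k:k<\cf\la}$ in $\la$ with $\ell_0=0$. At the limit stages in
$(\ell_k,\ell_{k+1}]$ she follows a winning strategy for the play that starts
with $X_{\ell_k}$. The remaining limit stages are the $\ell_k$ with $k$ a limit.
They have cofinality $\le\om_1$, so Claim \ref{cl:closed} applies.

\medskip
In both cases we lengthen $\sigma$ using $\square_\la$. This is the known
argument for strategically closed posets; see Ishiu and Yoshinobu \cite{IY}, who
extend work of Velleman. At a limit stage $\al<\la^+$, let II play the answer of
$\sigma$ to $\seq{X_\be:\be\in C_\al}$. If $\be<\al$ is a limit point of
$C_\al$, then $C_\be=C_\al\cap\be$, so $X_\be$ was the answer of $\sigma$ to the
preceding terms of this subsequence. Hence the subsequence is a partial play
according to $\sigma$. Its length is $\le\la$ in Case 1 and $<\la$ in Case 2, so
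$\sigma$ has an answer. Since $C_\al$ is cofinal in $\al$, this answer is a
legal move.
\end{proof}

Take $\zeta=\xi$ and $\de=\eta_\xi$, and let I add one isolated point at each of
his moves. The union of the play is an $\aleph_{\xi+1}$-tower of height
$\le\eta_\xi$. Together with (2), this proves (3) and (4).
\end{proof}

\subsection*{Restrictions on cardinal sequences}

We need two invariants from \cite{MS24}. The cardinal $\almd{\ka}{\om_1}$ is the
least $\mu$ such that $[\ka]^{\om_1}$ has no subfamily of size $\mu$ with
pairwise countable intersections. The cardinal $\indn{\ka}{\la}$ is the least
$\mu$ such that in every subfamily of $[\ka]^{\le\la}$ of size $\mu$ some member
is covered by countably many others. Mart\'{\i}nez and Soukup proved the
following in \cite[Theorem 4.4]{MS24}.

\begin{known}
Let $f$ be an $\om_2$-sequence of uncountable cardinals. For $f\in\CP(\om_2)$ it
is sufficient that $f(\be)<\almd{f(\al)}{\om_1}$ whenever $\al<\be$, and it is
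necessary that $f(\be)<\indn{f(\al)}{f(\al)}$ whenever $\al<\be$.
\end{known}

The bounds below take the distance between the two levels into account.

\begin{theorem}\label{tm:restr}
Assume that $f\in\CP(\de)$ and $\al+\ga<\de$.
\begin{enumerate}[(1)]
\item If $f(\al)\le\ka=\ka^{<\theta}$ and $\ga<h(\theta)$, then
$f(\al+\ga)\le\ka$.
\item If $\ga<\eta_\xi$, then $f(\al+\ga)\le f(\al)^{\aleph_\xi}$.
\item If $1\le n<\om$, $\ga<\om^n$ and $\aleph_n\le f(\al)$, then
$f(\al+\ga)<\indn{f(\al)}{\aleph_n}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X$ have cardinal sequence $f$. Passing to $X^{(\al)}$, assume that $\al=0$.
Fix a cone $U(x)$ at each point and put $Y_x=U(x)\setm\{x\}$, so that
$\htt(Y_x)\le\rho(x)$.

\medskip\noindent(1)
Let $\ga$ be the least counterexample, and let $Z=I_{<\ga}(X)$. Since
$0<\ga<\theta\le\ka$, we have $|Z|\le\ka$. By Lemma \ref{lm:basic}(2), at most
$\ka$ points lie in the closure of a subset of $Z$ of size $<\theta$, and at
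most $\ka$ sets are unions of fewer than $\theta$ members of $\Lin(Z)$. The map
$x\mapsto Y_x$ is injective on $I_\ga(X)$, because $\overline{Y_x}=U(x)$. So
there is $x\in I_\ga(X)$ such that $x$ is not one of those points and $Y_x$ is
not one of those sets.

If $B\subset Y_x$ has size $<\theta$, then some cone $V$ at $x$ misses $B$, and
$B\subset U(x)\setm V\in\Lin(Y_x)$. Thus Lemma \ref{lm:free} applies to the
space $Y_x$ with $A=Y_x$. It gives $h(\theta)\le\ga$, a contradiction.

\medskip\noindent(2)
Apply (1) and Theorem \ref{tm:h}(2) with $\theta=\aleph_{\xi+1}$ and
$\ka=f(0)^{\aleph_\xi}$.

\medskip\noindent(3)
We claim that every point of rank $<\om^n$ is in the closure of at most
$\aleph_n$ isolated points. Let $x$ be a counterexample of least rank. Then $x$
is not isolated, so $Y_x$ is not Lindel\"of. By minimality, $x$ is not in the
closure of any subset of $Y_x$ of size $\le\aleph_n$. As above, $Y_x$ satisfies
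\ref{lm:free}(a) for $\theta=\aleph_{n+1}$.

Suppose that $\mathcal V\subset\Lin(Y_x)$ covers $Y_x$ and
$|\mathcal V|\le\aleph_n$. As $n$ is finite, $[\mathcal V]^{\le\om}$ has a
cofinal subfamily of size $\le\aleph_n$. For each of its members $\mathcal W$
pick a point of $Y_x\setm\bigcup\mathcal W$. No Lindel\"of subset of $Y_x$
contains all these points, contrary to (a). So (b) holds as well, and
$h(\aleph_{n+1})\le\rho(x)<\om^n$. This contradicts Theorem \ref{tm:h}(2).

Now for $x\in I_\ga(X)$ choose $A_x\subset U(x)\cap I_0(X)$ of size
$\le\aleph_n$ with $x\in\overline{A_x}$. If $J\subset I_\ga(X)\setm\{x\}$ is
countable, then $\bigcup_{y\in J}U(y)$ is closed and omits $x$. Hence
$A_x\not\subset\bigcup_{y\in J}A_y$, and the sets $A_x$ witness (3).
\end{proof}

\begin{corollary}\label{cr:problem}
Let $\ka$ and $\la$ be infinite cardinals with $\ka^{\om_1}=\ka$. Then
\[
\seq{\ka}_\om\concat\seq{\la}\in\CP(\om+1)\quad\text{iff}\quad
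\la\le\ka^{\om_2}.
\]
In particular, $\seq{2^{\om_1}}_\om\concat\seq{(2^{\om_1})^+}\in\CP(\om+1)$ iff
$2^{\om_1}<2^{\om_2}$.
\end{corollary}

\begin{proof}
Necessity is Theorem \ref{tm:restr}(2) with $\xi=2$. Since $h(\om_2)=\om$,
Theorem \ref{tm:build} gives a space for $\la=\ka^{\om_2}$. For smaller $\la$,
delete points from its top level.
\end{proof}

\section{Sequences of length less than $\om_3$}\label{sc:main}

For LCS spaces and lengths below $\om_2$, the description in \cite{JSW} shows
that, under GCH, cofinalities alone determine where the levels can grow. For
LLSP spaces admissibility takes over this role.

\begin{definition}
Let $f$ be a sequence of cardinals. An ordinal $\be>0$ in its domain is a
\emph{jump of $f$ with base $\ka$} if $\ka=\min\{f(\al):\al<\be\}<f(\be)$ and
the set $\{\al<\be:f(\al)=\ka\}$ is cofinal in $\be$. For $\be=\al+1$ the last
condition means that $f(\al)=\ka$.
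\end{definition}

\begin{theorem}\label{tm:main}
Assume GCH. Let $f$ be a sequence of uncountable cardinals of length
$\de<\om_3$. Then $f\in\CP(\de)$ iff the following conditions hold:
\begin{enumerate}[(A)]
\item $f(\be)\le f(\al)^+$ whenever $\al<\be<\de$;
\item if $\be$ is a jump of $f$ with base $\ka>\om_1$, then $\cf\ka>\om$ and
$\be$ is $\cf(\ka)$-admissible.
\end{enumerate}
\end{theorem}

Theorem \ref{tm:h} makes condition (B) explicit. Note that $h(\theta)\ge\om_3$
for $\theta>\aleph_{\om_3}$, by Theorem \ref{tm:h}(2).

\begin{corollary}\label{cr:explicit}
Let $f$ be a sequence of uncountable cardinals of length $\de$ satisfying
\textup{(A)}.
\begin{enumerate}[(1)]
\item Assume GCH and $\de\le\om^2$. Then $f\in\CP(\de)$ iff for each jump $\be$,
with base $\ka$, either $\cf\ka=\om_1$, or $\cf\ka=\om_2$ and $\be$ is a limit
ordinal.
\item Assume $V=L$ and $\de<\om_3$. Then $f\in\CP(\de)$ iff each jump $\be$ with
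base $\ka>\om_1$ satisfies one of the following:
\begin{enumerate}[(a)]
\item $\be$ is a successor and $\cf\ka=\om_1$;
\item $\cf\be=\cf\ka>\om$;
\item $\cf\be=\om$, and $\cf\ka=\aleph_{\xi+1}$ for some $\xi$ with
$\eta_\xi\le\tl(\be)$.
\end{enumerate}
\end{enumerate}
\end{corollary}

Levels of size $\om_1$ need a separate construction, since they rule out sums of
$\om_2$ spaces. By \cite[Corollary 3.4]{MS22}, there are LLSP spaces of every
height below $\om_3$ whose levels have size at most $\om_1$. Taking a cone in
such a space, we get for each $\ga<\om_3$ a Lindel\"of LLSP space $N_\ga$ of
height $\ga+1$ with levels of size at most $\om_1$. The next result holds in
ZFC. Its proof uses a device from the stepping up theorem of
\cite[Section 3]{MS22}, namely replacing isolated points by cones.

\begin{theorem}\label{tm:thin}
If $\de<\om_3$, then every $f:\de\to\{\om_1,\om_2\}$ belongs to $\CP(\de)$.
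\end{theorem}

\begin{proof}
Isolated points can be added at the end, so assume that $f(0)=\om_1$. Let $Z_0$
be the sum of $\om_1$ copies of $N_\de$, and let $J=f^{-1}\{\om_2\}$. If $J$ is
empty, take $I_{<\de}(Z_0)$. Otherwise let $\seq{\be_i:i<\om_2}$ list each
element of $J$ exactly $\om_2$ times, and write $\de=\{\al_j:j<\om_2\}$,
allowing repetitions.

We build LLSP spaces $Z_i$, $i\le\om_2$, each open in the later ones, taking
unions at limits. All new points will have rank below $\de$, and $Z_{i+1}$ will
be the union of $Z_i$ and one open Lindel\"of set. So for $i<\om_2$ the space
$Z_i$ is a sum of cones, by Lemma \ref{lm:basic}(1). Its $\om_1$ points of rank
$\de$ lie in different summands, and each of these summands has points of all
smaller ranks. Consequently $Z_i$ contains a discrete family of $\om_1$ cones
whose vertices have any prescribed ranks below $\de$.

\medskip\noindent\textbf{Case 1.} $\cf\be_i\le\om_1$.

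Choose such a family so that the ranks of the vertices form a cofinal subset of
$\be_i$, each of them occurring $\om_1$ times. Apply Lemma \ref{lm:add} to its
union. A Lindel\"of set meets only countably many of the cones, so the one new
point has rank $\be_i$.

\medskip\noindent\textbf{Case 2.} $\cf\be_i=\om_2$.

Choose $\ga_i<\be_i$ above all elements of $\{\al_j:j\le i\}\cap\be_i$. Write
$\be_i=\ga_i+\varepsilon$ and $N=N_\varepsilon$. Take a discrete family
$\{C_d:d\in I_0(N)\}$ of cones in $Z_i$ with vertices of rank $\ga_i$. Let
$Z_{i+1}$ be the disjoint union of $Z_i$ and $N\setm I_0(N)$. As a base take the
open subsets of $Z_i$ and the sets
\[
V^+=(V\setm I_0(N))\cup\bigcup\{C_d:d\in V\cap I_0(N)\},
\qquad V\subset N\text{ clopen}.
\]
The operation $V\mapsto V^+$ preserves countable intersections and
disjointness. Each point of $Z_i$ has a neighborhood meeting at most one $C_d$,
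and $\{d\}$ is clopen in $N$. Hence $Z_{i+1}$ is a Hausdorff P-space.

Given an open cover of $N^+$, each point of $N$ has a clopen neighborhood $V$
such that countably many members of the cover suffice for $V^+$. As $N$ is
Lindel\"of, so is $N^+$. Finally, $(N^+)^{(\ga_i)}$ consists of the vertices of
the $C_d$ and the new points, and it is homeomorphic to $N$. So $Z_{i+1}$ is
LLSP and the new points have ranks in $(\ga_i,\be_i]$. At most $\om_1$ of them
lie on each level, and at least one has rank $\be_i$.

\medskip
In $Z_{\om_2}$, each level with index in $J$ has size $\om_2$. If
$\al_j\notin J$, then level $\al_j$ receives new points only at stages $i<j$, so
it has size $\om_1$. Thus $I_{<\de}(Z_{\om_2})$ has cardinal sequence $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}]
Assume first that $X$ has cardinal sequence $f$. Since $I_\al(X)$ is dense in
$X^{(\al)}$, Lemma \ref{lm:basic}(2) gives (A). By the same lemma and GCH,
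\begin{equation}\label{eq:small}
|\overline B|\le\ka\quad\text{whenever $B\subset X$ and $|B|<\ka$.}
\end{equation}
Let $\be$ be a jump with base $\ka>\om_1$. Suppose that $\cf\ka=\om$. Take
$\al<\be$ with $f(\al)=\ka$, and write $I_\al(X)=\bigcup_nB_n$ with $|B_n|<\ka$.
As $X$ is a P-space, $X^{(\al)}=\bigcup_n\overline{B_n}$. This set has size
$\ka$, contrary to $f(\be)>\ka$. Hence $\theta=\cf\ka$ is uncountable, and
$\ka^{<\theta}=\ka$.

\medskip\noindent\textbf{Case 1.} $\cf\be=\om$.

Choose $\al<\be$ with $f(\al)=\ka$ so large that $\al+\tl(\be)=\be$. Theorem
\ref{tm:restr}(1) gives $h(\theta)\le\tl(\be)$.

\medskip\noindent\textbf{Case 2.} $\cf\be\ne\om$.

Let $\mu=\om_1$ if $\be$ is a successor, and $\mu=\cf\be$ otherwise. It suffices
to show that $\mu=\theta$. Take a cofinal set $C\subset\be$ of order type
$\cf\be$ on which $f$ equals $\ka$. The set $S=\bigcup_{\al\in C}I_\al(X)$ has
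size $\ka$.

Each $x\in I_\be(X)$ is the limit of a $\mu$-sequence from $S$. Indeed, fix a
cone $U$ at $x$. If $\be=\al+1$, take $\om_1$ distinct points of
$U\cap I_\al(X)$; this set is not closed, hence uncountable. Otherwise take one
point of $U\cap I_\al(X)$ for each $\al\in C$. For any cone $V$ at $x$, the set
$U\setm V$ is a countable union of cones with vertices of rank below $\be$, so
it contains only boundedly many terms of the sequence.

Write $S$ as an increasing union of sets $S_i$, $i<\theta$, of size $<\ka$. If
$\mu\ne\theta$, then each $\mu$-sequence from $S$ has cofinally many terms in
one $S_i$. Hence $I_\be(X)\subset\bigcup_{i<\theta}\overline{S_i}$, and
\eqref{eq:small} gives $f(\be)\le\ka$, a contradiction. This proves (B).

\medskip
Conversely, assume (A) and (B). Let $\de_0$ be the least $\al$ with
$f(\al)=\om_1$, or $\de_0=\de$ if there is none. For each $\be<\de_0$ we find an
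LLSP space $X_\be$ of height $\be+1$ such that
\[
|I_\be(X_\be)|=f(\be)\quad\text{and}\quad|I_\al(X_\be)|\le f(\al)\
\text{ for }\al<\be.
\]
If $f(\be)\le f(\al)$ for all $\al<\be$, take the sum of $f(\be)$ copies of
$N_\be$. Otherwise let $\ka=\min\{f(\al):\al<\be\}$. Then $\ka\ge\om_2$, and
$f(\be)=\ka^+$ by (A). Put
\[
\be'=\sup\{\al+1:\al<\be,\ f(\al)=\ka\}.
\]
Then $f\ge\ka^+$ on $[\be',\be]$, and $\be'$ is a jump with base $\ka$. By (B),
$\theta=\cf\ka$ is uncountable and $\be'$ is $\theta$-admissible. Also
$\ka^{<\theta}=\ka$, $\ka^\theta=\ka^+$ and $\be<\ka^+$. So Theorem
\ref{tm:build} provides $X_\be$, with levels of size $\ka$ below $\be'$ and of
size $\ka^+$ on $[\be',\be]$.

By (A), the only values of $f$ on $[\de_0,\de)$ are $\om_1$ and $\om_2$. Theorem
\ref{tm:thin} gives a space $Z$ of height $\de$ whose cardinal sequence is
$\om_1$ below $\de_0$ and agrees with $f$ from $\de_0$ on. There are at most
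$\om_2$ spaces $X_\be$, and they contribute only to levels on which
$f\ge\om_2$. Hence $Z\oplus\bigoplus_{\be<\de_0}X_\be$ has cardinal sequence
$f$.
\end{proof}

\begin{remark}
Nothing is lost by considering only uncountable values. A countable level
$I_\be(X)$ is closed and dense in $X^{(\be)}$, so it is the last one.
Conversely, the value $\om$ can be appended to any sequence of uncountable
cardinals in $\CP(\be)$, $\be<\om_3$, by adding $\om$ copies of $N_\be$.
\end{remark}

Without GCH, the same method extends the sufficient condition of \cite{MS24},
which is the case where (a) below holds for every $\be$.

\begin{theorem}\label{tm:zfc}
Let $f$ be an $\om_2$-sequence of uncountable cardinals. Then $f\in\CP(\om_2)$
provided that each $\be<\om_2$ satisfies one of the following:
\begin{enumerate}[(a)]
\item $f(\be)<\almd{f(\al)}{\om_1}$ for all $\al<\be$;
\item there are $\be'\le\be$ of cofinality $\om$ and an infinite cardinal
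$\ka=\ka^{\om_1}$ such that $f\ge\ka$ below $\be'$, $f\ge f(\be)$ on
$[\be',\be]$, and $f(\be)\le\ka^{\om_2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Note that $\almd{\nu}{\om_1}$ is nondecreasing in $\nu$ and exceeds $\nu$. Let
$B$ be the set of those $\be$ for which (a) fails. Obtain $f'$ from $f$ by
lowering the value at each $\be\in B$ to $\min\{f(\al):\al<\be\}$. The sequences
$f$ and $f'$ have the same minimum on every nonempty initial segment. So $f'$
satisfies (a) everywhere, and by \cite[Theorem 4.4(1)]{MS24} it is the cardinal
sequence of an LLSP space $Z$.

For $\be\in B$ take $\be'$ and $\ka$ from (b). Then $f(\be)>\ka\ge\om_2$, since
otherwise (a) would hold. As $h(\om_2)=\om$, the ordinal $\be'$ is
$\om_2$-admissible. Theorem \ref{tm:build} gives a space $X_\be$ of height
$\be+1$ with levels of size $\ka$ below $\be'$ and of size $f(\be)$ on
$[\be',\be]$. These spaces contribute only to levels on which $f\ge\om_2$, so
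$Z\oplus\bigoplus_{\be\in B}X_\be$ has cardinal sequence $f$.
\end{proof}

\section{A forcing extension without low $\om_3$-towers}\label{sc:forcing}

Throughout this section $V$ satisfies GCH, $\mu$ is inaccessible, and $G$ is
generic for the L\'evy collapse $\Col(\om_2,{<}\mu)$. This forcing is
$\mu$-c.c., and its decreasing sequences of length $\le\om_1$ have lower bounds.
In $V[G]$ we have GCH and $\mu=\om_3$. Large cardinal properties always refer to
$V$.

\begin{theorem}\label{tm:collapse}
If $\mu$ is Mahlo, then $h(\om_3)>\om^2$ in $V[G]$. If $\mu$ is weakly compact,
then $h(\om_3)=\om_3$ in $V[G]$.
\end{theorem}

\begin{corollary}
\begin{enumerate}[(1)]
\item The theory
\[
\mathrm{ZFC}+\mathrm{GCH}+\seq{\om_3}_{\om^2}\concat\seq{\om_4}
\notin\CP(\om^2+1)
\]
is equiconsistent with the existence of a Mahlo cardinal.
\item If $\mu$ is weakly compact, then in $V[G]$ condition \textup{(B)} of
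Theorem \ref{tm:main} says that each jump $\be$ with base $\ka>\om_1$ satisfies
either $\cf\ka=\om_1$ and $\cf\be\le\om_1$, or $\cf\ka=\om_2$ and
$\cf\be\in\{\om,\om_2\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{tm:main}, under GCH the sequence in (1) is not a cardinal
sequence iff $h(\om_3)>\om^2$. This holds in $V[G]$ if $\mu$ is Mahlo.
Conversely, it refutes $\square_{\om_2}$ by Theorem \ref{tm:h}(4), so it makes
$\om_3$ Mahlo in $L$. In (2) we have $h(\om_1)=1$, $h(\om_2)=\om$, and
$h(\theta)\ge\om_3$ for $\theta\ge\om_3$.
\end{proof}

For inaccessible $\al\le\mu$ let $G_\al=G\cap\Col(\om_2,{<}\al)$, and let
$h_\al$ be the value of $h(\om_3)$ in $V[G_\al]$, where $\om_3=\al$. Theorem
\ref{tm:collapse} rests on the following lemma. Its proof follows the pattern of
Solovay's argument for the failure of square: we reflect to an intermediate
model, and show that the remaining closed forcing cannot add a certain object.

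\begin{lemma}\label{lm:reflect}
If $\nu\le\mu$ is inaccessible and $h_\nu<\nu$, then there is a club
$C\subset\nu$ in $V$ such that $h_\al<h_\nu$ for all inaccessible $\al\in C$.
\end{lemma}

\begin{proof}
We may assume that $\nu=\mu$. Put $\de=h_\mu$. By Theorem \ref{tm:h},
$\cf\de=\om$. Fix a cofinal sequence $\seq{\de_n:n<\om}$ in $\de$; it belongs to
$V$. In $V[G]$, Lemma \ref{lm:free} gives a tower $F=\bigcup_{i<\mu}F_i$ of
height $\de$ with underlying set $\mu$. By Lemma \ref{lm:basic}(2) we can write
$\Lin(F)=\{B_j:j<\mu\}$.

Expand $\seq{H(\mu)^{V[G]},\in}$ by the rank function of $F$ and the relations
``$y\in F_i$'' and ``$y\in B_j$''. There is a club $C\subset\mu\setm(\de+1)$ in
$V$ such that, for inaccessible $\al\in C$, the set $H(\al)^{V[G_\al]}$ carries
an elementary substructure and the restrictions of the three predicates to $\al$
belong to $V[G_\al]$. Indeed, the interpretations of the names in $V_\al$, for
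$\al<\mu$, form a continuous chain of sets of size $<\mu$ with union
$H(\mu)^{V[G]}$, whose term at an inaccessible $\al$ is $H(\al)^{V[G_\al]}$. By
the $\mu$-c.c., each instance of a predicate is decided by a maximal antichain
contained in some $\Col(\om_2,{<}\ga)$ with $\ga<\mu$, and each club of $\mu$ in
$V[G]$ contains one from $V$.

Fix an inaccessible $\al\in C$ and put $W=V[G_\al]$. In $W$, let $Y$ be the
space on $\al$ with base $\{B_j\cap\al:j<\al\}$, and let $Y_i=F_i\cap\al$ for
$i<\al$.

\begin{claim}
In $W$, the sets $Y_i$ make $Y$ an $\al$-tower. Moreover,
$\rho(y,Y)\le\rho(y,F)$ for $y\in Y$.
\end{claim}

\begin{proof}
All countable sequences of ordinals below $\al$ lie in $H(\al)^W$. So, by
elementarity, the base separates points and is closed under differences and
countable intersections. Also, each $y<\al$ is the vertex of a cone $B_j$ with
$j<\al$. Hence $Y$ is a scattered Hausdorff P-space and
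$\rho(y,Y)\le\rho(y,F)$.

We show by induction on $\htt(B_j)$ that $B_j\cap\al$ is Lindel\"of in $W$, for
$j<\al$. By elementarity, $B_j$ is a countable union of cones whose indices and
vertices are below $\al$. So assume that $B_j$ is a cone with vertex $y<\al$. In
any open cover of $B_j\cap\al$, some member contains a basic neighborhood
$B_k\cap\al$ of $y$. The set $B_j\setm B_k$ has an index below $\al$ and has
smaller height, so the inductive hypothesis applies to it.

By elementarity again, the $Y_i$ are basic sets, they increase strictly, and
they cover $Y$.
\end{proof}

In $V[G]$, the set $\al$ is contained in the Lindel\"of set $F_\al$. By Lemma
\ref{lm:basic}(1), we can partition $F_\al$ into clopen sets $P_n$ of height
$\le\de_n$. Define $c:\al\to\om$ by $y\in P_{c(y)}$. Then:
\begin{enumerate}[(i)]
\item $\rho(y,Y)<\de_{c(y)}$ for all $y\in Y$;
\item if $B\in([\al]^{<\al})^W$ and $y$ is in the closure of $B$ in $Y$, then
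$c(y)\in c[B]$.
\end{enumerate}
For (ii), note that $B\in H(\al)^W$. So by elementarity $y$ is in the closure of
$B$ in $F$, and the open set $P_{c(y)}$ meets $B$.

The model $V[G]$ is an extension of $W$ by $Q=\Col(\om_2,[\al,\mu))$. In $W$,
decreasing sequences in $Q$ of length $\le\om_1$ have lower bounds. Fix a name
$\dot c$ for $c$, and restrict $Q$ below a condition forcing (i) and (ii). From
now on we work in $W$, and we suppose that $h_\al\ge\de$.

\begin{claim}\label{cl:undecided}
For each $p\in Q$ there is $i(p)<\al$ such that $p$ decides $\dot c(y)$ for no
$y\in Y\setm Y_{i(p)}$.
\end{claim}

\begin{proof}
Otherwise $A=\{y:p\Vdash\dot c(y)=n\}$ is unbounded for some $n$. By (ii), $A$
contains the closure of each of its subsets of size $<\al$. So $A$ contains an
$\al$-tower, by Lemma \ref{lm:free}. By (i), this tower has height
$\le\de_n<h_\al$, which is impossible.
\end{proof}

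Using CH, take a countably closed $M\prec H(\chi)$ of size $\om_1$, with $\chi$
large, containing $Q$, $\dot c$, $\seq{Y_i:i<\al}$ and the map $p\mapsto i(p)$.
The ordinal $\sigma=\sup(M\cap\al)<\al$ has cofinality $\om_1$. Choose an
increasing cofinal sequence $\seq{i_k:k<\om_1}$ in $M\cap\al$, and points
$z_k\in M\cap(Y\setm Y_{i_k})$. Then $Z=\{z_k:k<\om_1\}$ is an uncountable
subset of $Y_\sigma$, and $Z\cap Y_i$ is countable for every $i<\sigma$.

Since $Y_\sigma$ is Lindel\"of, $Z$ has an accumulation point. Let $y$ be one of
least rank, and let $U$ be a cone at $y$. The set $Z'=Z\cap U$ is uncountable,
because countable sets are closed. If $U'$ is any cone at $y$, then the
Lindel\"of set $U\setm U'$ contains no accumulation point of $Z$, so
$Z'\setm U'$ is countable. Thus $y$ is in the closure of every uncountable
subset of $Z'$.

We construct a decreasing sequence $\seq{p_k:k<\om_1}$ in $Q\cap M$ and pairwise
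distinct points $u_k,v_k\in Z'$ such that $p_{k+1}$ decides $\dot c(u_k)$ and
$\dot c(v_k)$ and gives them different values. At limit stages there is a lower
bound in $M$, as $M$ is countably closed. Given $p_k$, pick a new point
$u_k\in Z'$ and a condition $p\le p_k$ in $M$ deciding $\dot c(u_k)$. Since
$i(p)<\sigma$, there is a new point $v_k\in Z'\setm Y_{i(p)}$. By Claim
\ref{cl:undecided}, some extension of $p$ gives $\dot c(v_k)$ a value different
from that of $\dot c(u_k)$. Let $p_{k+1}$ be such an extension in $M$.

Let $q$ be a lower bound of all the $p_k$ which decides $\dot c(y)$, say as $m$.
The set $B=\{z\in Z':q\Vdash\dot c(z)\ne m\}$ contains $u_k$ or $v_k$ for each
$k$. So it is uncountable, and $y\in\overline B$. This contradicts (ii). Hence
$h_\al<\de$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:collapse}]
By Theorem \ref{tm:h}(2), $h_\al\ge\om^2$ for every inaccessible $\al\le\mu$. If
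$\mu$ is Mahlo, then Lemma \ref{lm:reflect} therefore excludes $h_\mu=\om^2$.

Call an inaccessible cardinal $\nu$ \emph{$\zeta$-Mahlo} if, for each
$\zeta'<\zeta$, the $\zeta'$-Mahlo cardinals are stationary in $\nu$. We show by
induction on $\zeta$ that $h_\nu\ge\min(\nu,\zeta)$ for every $\zeta$-Mahlo
$\nu\le\mu$. Suppose that $\zeta'=h_\nu<\min(\nu,\zeta)$. By Lemma
\ref{lm:reflect} there is a $\zeta'$-Mahlo cardinal $\al$ with
$\zeta'<\al<\nu$ and $h_\al<\zeta'$. This contradicts the inductive hypothesis.

A weakly compact cardinal $\mu$ is $\mu$-Mahlo, by $\Pi^1_1$-indescribability.
So in this case $h_\mu=\mu$.
\end{proof}

\end{document}
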